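# A short proof that the formal path integral is finite, covariant, and satisfies the composition law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd's theorem says that the Feynman expansion for a charged particle on a Riemannian manifold, around a nonfocal classical path, is finite, is independent of choices, and satisfies the composition law. We give a short proof. Summing the singular subgraphs performs the Legendre transform, and what remains is the Dyson series of a Schrödinger equation acting on formal wave packets. Coordinate independence and composition both follow from uniqueness of solutions to that equation.

## 1. Introduction

**Previous results.** The theorem is the Main Theorem of Johnson-Freyd [1], and I know of no other proof to all orders. That proof has three separate parts:

- Coordinate independence uses a homotopy of volume-preserving maps and a cancellation among Faà di Bruno diagrams (see also [3]).
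- Composition uses an explicit Green's function, a graphical calculus for all endpoint derivatives of the vertices, edges and determinant, and a six-term splitting of the Green's function.
- Finiteness uses a cancellation among divergent loops.

The Schrödinger equation is derived for flat metrics in [2]. Kleinert and Chervyakov [4] and Bastianelli, Corradini and van Nieuwenhuizen [5] verified covariance at low loop order in dimensional regularization. They also identified the term $\hbar^2R/8$ that appears below.

**What is new.** We derive the whole Main Theorem from one resummation (Lemma 2) and one identification (Proposition 4). The identification says that the diagram sum is the kernel of an explicit Schrödinger evolution, to all orders and past conjugate points. We never differentiate a diagram, cut one in time, or change its coordinates, and we need no formula for the Green's function. No result of [1] is used. The one theorem we quote is the classical solution of the Schrödinger equation for a quadratic Hamiltonian. We do not treat the results of [1] on Lagrangians that are not quadratic in velocity, which lie outside its Main Theorem.

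**A necessary convention.** The diagrams contain two products of distributions to which [1] assigns no explicit value. Any complete proof must specify them. We use the values of [4, 5]. Section 7 shows that the formal manipulations in [1] presuppose these values, and that the theorem is false for any others.

**Borrowed ideas.** The identity $\delta(0)\log\det a=0$ behind finiteness goes back to Lee and Yang [7] and is also the mechanism in [1]. The link between Weyl ordering and Feynman rules is in [6]. Expanding wave packets along a trajectory is the method of Hepp and Hagedorn [8, 9]. Lemma 1 is Morse's argument with broken Jacobi fields [11]. The last step of Proposition 4 is the flat-connection argument familiar from Fedosov [12].

## 2. Definitions and statement

### Classical data

Let $(N,a)$ be a Riemannian manifold of dimension $d$, with a one-form $b$ and a function $c$. Put
$$L(q,v)=\tfrac12a(v,v)+b(v)+c,\qquad H(q,p)=\tfrac12a^{-1}(p-b,p-b)-c,$$
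and let $\mathcal A=\int L$ be the action. Let $\gamma:[t_0,t_1]\to N$ be a classical path, with momentum $\rho(t)$. Its Morse index $\eta$ is the index of $\mathcal A''$ on variations vanishing at both ends.

The path is *nonfocal* if no nonzero Jacobi field vanishes at both ends. By the inverse function theorem, nearby classical paths are then smoothly parametrized by their endpoints. Their action $S(q_0,q_1)$ satisfies $dS=\rho(t_1)\,dq_1-\rho(t_0)\,dq_0$, and $S_{01}=\partial_{q_0}\partial_{q_1}S$ is invertible.

A *chart* will always have $\det a=1$, so that $dq$ is the Riemannian volume and $\prod_\tau\sqrt{\det a}\,dq(\tau)$ is formally Lebesgue measure. Such charts exist: in any coordinates, replace $q^1$ by $\int\sqrt{\det a}\,dq^1$.

### Feynman rules

Let $\gamma$ lie in a chart. Write $\hbar=\epsilon^2$ and $a_0=a(\gamma(t))$, and Taylor expand:
$$L(\gamma+\epsilon x,\dot\gamma+\epsilon v)=L(\gamma,\dot\gamma)+\epsilon(\dot\rho\cdot x+\rho\cdot v)+\epsilon^2\bigl(L_2(x,v)+\ell(x,v)\bigr).\tag{1}$$
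Here $L_2$ is a quadratic form and $\ell=O(\epsilon)$. Both depend on $t$. The Euler–Lagrange equation of $L_2$ is the Jacobi equation.

For nonfocal $\gamma$, the Green's function $G(\sigma,\tau)$ is determined by the following conditions in $\sigma$. It is continuous, vanishes at $t_0$ and $t_1$, and solves the Jacobi equation for $\sigma\ne\tau$, and its derivative jumps by $-a_0^{-1}$ at $\sigma=\tau$. The formal path integral is
$$U_\gamma=(2\pi i\hbar)^{-d/2}(-i)^\eta\,|\det S_{01}|^{1/2}e^{iS/\hbar}\,Z,\qquad
Z=\sum_{n\ge0}\frac1{n!}\int_{[t_0,t_1]^n}\bigl\langle i\ell(\tau_1)\cdots i\ell(\tau_n)\bigr\rangle\,d\tau .\tag{2}$$
The bracket is the sum over pairings of the factors $x$ and $v$. A pair $x(\sigma)x(\tau)$ gives $iG(\sigma,\tau)$, and a $v$ in place of an $x$ differentiates $G$ in the corresponding time. Collecting pairings by their graph gives $Z=\sum_\Gamma(i\hbar)^{-\chi(\Gamma)}\operatorname{ev}(\Gamma)/|\operatorname{Aut}\Gamma|$, which is the definition in [1, §2.5].

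### Singular products

Call a half-edge *dotted* if it is a $v$. Each vertex has at most two dots. Near $t=\sigma-\tau=0$, an edge with zero, one or two dots has leading singularity $ia_0^{-1}$ times $-\frac12|t|$, $\mp\frac12\operatorname{sgn}t$ or $\delta(t)$, respectively. The *regular part* of an edge is its value off the diagonal, extended to the diagonal by the mean of the two one-sided limits. It is bounded and piecewise smooth.

As in [1], a $\delta$ identifies two times, and a redundant $\delta$ gives a formal symbol $\delta(0)$. When three edges join two vertices, two further products occur. We set
$$|t|\,\delta(t)^2=\lambda\,\delta(t),\qquad(\operatorname{sgn}t)^2\,\delta(t)=\kappa\,\delta(t),\qquad\lambda=-\tfrac14,\quad\kappa=\tfrac12.\tag{3}$$

Here is the precise meaning of these rules in an arbitrary graph. A *cluster* is a subgraph of one of three kinds.

- A *chain* is a single vertex or a path of doubly dotted edges. Its weight is $1$.
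- A *ring* is a cycle of one or more doubly dotted edges. Its weight is $\delta(0)$.
- A *theta* consists of two vertices joined by three internally disjoint paths, and uses exactly two dots at each of its vertices. Its weight is $-\lambda/2$ if its two undotted half-edges lie on the same path, and $-\kappa/4$ otherwise.

The theta weights are the products of the three leading singularities, evaluated by (3). Subdividing an edge does not change them, because $\int\frac14\operatorname{sgn}(\tau-\sigma)\operatorname{sgn}(\tau-\sigma')\,d\tau=-\frac12|\sigma-\sigma'|+\text{const}$.

To evaluate a graph, sum over all coverings of its vertices by vertex-disjoint clusters. Give each cluster its weight and a single time variable. Give each edge of a cluster the value $ia_0^{-1}$, and every other edge its regular part. Then integrate over the times. The coverings without thetas are exactly what one gets by writing each doubly dotted edge as $ia_0^{-1}\delta$ plus its regular part.

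### Cutting and pasting

The *formal integral* of $e^{i\Phi(q)/\hbar}f(q)$ at a nondegenerate critical point $q_*$ is its stationary phase series. That is, substitute $q=q_*+\epsilon x$, expand everything except $e^{i\Phi(q_*)/\hbar}$ and the Gaussian in powers of $\epsilon$, and integrate term by term. Gaussian integrals are defined by inserting $e^{-r|x|^2}$ and letting $r\downarrow0$.

**Lemma 1.** *Cut a nonfocal path $\gamma$ into nonfocal pieces. Let $\Phi$ be the sum of their actions, as a function of the intermediate points. The points on $\gamma$ form a nondegenerate critical point of $\Phi$, with critical value $S$. Sufficiently short pieces are always nonfocal, and for such pieces the critical point has index $\eta$.*

*Proof.* Up to sign, the gradient of $\Phi$ lists the jumps in momentum at the cuts. So the point is critical. A null vector of the Hessian is a broken Jacobi field that has no breaks and vanishes at $t_0$ and $t_1$, so it is zero.

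The Hessian is the restriction of $\mathcal A''$ to broken Jacobi fields. Every variation with fixed ends is uniquely the sum of such a field and a variation vanishing at all cuts. The two summands are $\mathcal A''$-orthogonal, by integration by parts. If $\xi$ vanishes at the ends of a piece of duration $T$, then in $L^2$ norms
$$\mathcal A''(\xi,\xi)\ge C^{-1}\|\dot\xi\|^2-C\|\xi\|^2,\qquad\|\xi\|\le T\|\dot\xi\|,$$
with $C$ uniform along $\gamma$. So $\mathcal A''$ is positive definite on short pieces, which gives the last two claims. ∎

For a general nonfocal $\gamma$, cut it into nonfocal pieces, each lying in a chart. Define $U_\gamma$ as the formal integral, over the intermediate points, of the product of the expressions (2) for the pieces.

**Theorem.** *Let $\gamma$ be any nonfocal classical path in $N$.*

**(a)** *The terms containing $\delta(0)$ cancel at every order. Thus $U_\gamma=\hbar^{-d/2}e^{iS/\hbar}\sum_{k\ge0}\hbar^kf_k(q_0,q_1)$, with each $f_k$ smooth near the endpoints of $\gamma$.*

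**(b)** *$U_\gamma$ is independent of the cuts and the charts.*

**(c)** *If $t_0<t<t_1$, and $\gamma_0=\gamma|_{[t_0,t]}$ and $\gamma_1=\gamma|_{[t,t_1]}$ are nonfocal, then*
$$U_\gamma(q_0,q_1)=\int^{\rm formal}U_{\gamma_0}(q_0,q)\,U_{\gamma_1}(q,q_1)\,dq,$$
*where the integral is taken at the nondegenerate critical point $\gamma(t)$.*

## 3. Summing the clusters

In a chart define
$$A=\partial_ja_{kl}\,\partial_ja_{kl},\qquad B=\partial_ja_{kl}\,\partial_ka_{jl},\qquad W=\tfrac18(\lambda A+\kappa B),$$
where repeated lower indices are contracted with $a^{-1}$. With $a$ and $W$ evaluated at $\gamma+\epsilon x$, put
$$V(x,v)=-\ell+\tfrac12\,\ell_v\cdot a^{-1}\ell_v+\epsilon^2W.$$
This is a series in $\epsilon$ with polynomial coefficients, and $V=O(\epsilon)$.

**Lemma 2.** *Let $\langle\ \rangle_{\rm reg}$ denote the sum over pairings that uses only regular parts. Then*
$$Z=\sum_{m\ge0}\frac{(-i)^m}{m!}\int_{[t_0,t_1]^m}\bigl\langle V(\tau_1)\cdots V(\tau_m)\bigr\rangle_{\rm reg}\,d\tau.\tag{4}$$

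*Proof.* A term of $Z$ consists of a partition of the labelled vertices, a cluster on each block, and an arbitrary pairing of the unused half-edges. By the exponential formula, it suffices to show that the sum of all clusters is $-iV$. In this sum each cluster is divided by its number of symmetries, and its unused half-edges remain as variables. Using a half-edge differentiates $\ell$.

Put $h=\ell_{vv}=a-a_0$. Summing a path over the number of its interior vertices gives
$$\sum_{k\ge0}ia_0^{-1}(ih\,ia_0^{-1})^k=ia^{-1}.$$
The chains therefore contribute
$$i\ell+\tfrac12(i\ell_v)\cdot(ia^{-1})(i\ell_v)=-i\bigl(-\ell+\tfrac12\ell_v\cdot a^{-1}\ell_v\bigr).$$
The rings contribute
$$\delta(0)\sum_{k\ge1}\frac1{2k}\operatorname{tr}(-ha_0^{-1})^k=-\tfrac12\delta(0)\log\frac{\det a}{\det a_0}=0.$$
In a theta, each of the two branch vertices carries the tensor $\frac{i\epsilon}2\partial_ja_{kl}$, with $j$ undotted and $k,l$ dotted. Of the six ways to join them, two match the undotted indices and four do not. So the thetas contribute
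$$\frac12\Bigl(\frac{i\epsilon}2\Bigr)^2i^3\Bigl(-\frac\lambda2\cdot2A-\frac\kappa4\cdot4B\Bigr)=-i\epsilon^2W.\qquad∎$$

We now recognize $V$ as a Hamiltonian. Let $Q(x,y)$ be the Legendre transform of $L_2$, and let $u=\partial_yQ$ be the corresponding velocity, a linear function of $(x,y)$. For $v=u+w$,
$$y\cdot v-L_2(x,v)-\ell(x,v)=Q-\ell(x,u)-\ell_v(x,u)\cdot w-\tfrac12a(w,w).$$
Take the critical value in $w$ and use (1). This gives
$$(H+\hbar^2W)(\gamma+\epsilon x,\rho+\epsilon y)=H(\gamma,\rho)+\epsilon(\dot\gamma\cdot y-\dot\rho\cdot x)+\epsilon^2\bigl(Q+V(x,u)\bigr).\tag{5}$$

## 4. Wave packets

Let $\mathscr S$ be the Schwartz space on $\mathbb R^d$. A *packet* at $(\bar q,\bar p)\in T^*N$ is, in a chart, an expression
$$\Psi(q)=e^{i(s+\bar p\cdot(q-\bar q))/\hbar}\,\psi(x),\qquad q=\bar q+\epsilon x,\quad s\in\mathbb R,\quad\psi\in\mathscr S[[\epsilon]].$$
All operations on packets are performed by substituting $q=\bar q+\epsilon x$ and expanding in $\epsilon$. In this way we can multiply by smooth functions and apply $\hbar\partial_q$. For a smooth family of packets, we can also apply $\hbar$ times a parameter derivative at fixed $q$.

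A *kernel along* a nonfocal path $\gamma$ is an expression $K=\hbar^{-d/2}e^{iS/\hbar}f$. Here $f$ is a power series in $\hbar$ whose coefficients are smooth near the endpoints $(\bar q_0,\bar q_1)$ of $\gamma$. It acts by $K\Psi(q_1)=\int K(q_0,q_1)\Psi(q_0)\,dq_0$. To see what this means, expand
$$S(\bar q_0+\epsilon x_0,\bar q_1+\epsilon x_1)=S(\bar q_0,\bar q_1)+\epsilon\bigl(\rho(t_1)\cdot x_1-\rho(t_0)\cdot x_0\bigr)+\epsilon^2S_2(x_0,x_1)+O(\epsilon^3),\tag{6}$$
where $S_2$ is the $L_2$-action of the Jacobi field with end values $x_0,x_1$. Thus $K$ sends packets at $(\bar q_0,\rho(t_0))$ to packets at $(\bar q_1,\rho(t_1))$. It adds $\mathcal A(\gamma)$ to $s$, and acts on $\psi$ by an integral kernel in $e^{iS_2}\,\mathbb C[x_0,x_1][[\epsilon]]$. This preserves $\mathscr S[[\epsilon]]$: since $S_{01}$ is invertible, each term is a Fourier transform combined with multiplications by polynomials and quadratic phases.

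**Lemma 3.**

1. *Packets, and the operations on them just described, are independent of the chart.*
2. *The action of $K$ determines $f(\bar q_0,\bar q_1)$.*
3. *Cut a nonfocal $\gamma$ into nonfocal pieces, with kernels $K_1,\dots,K_n$ along them. The formal integral of their product is a kernel along $\gamma$, and it acts as $K_n\circ\dots\circ K_1$.*

*Proof.* (1) A change of chart replaces $x$ by $Jx+O(\epsilon)$, with $J$ invertible. Since $\bar p$ is a covector, it changes the exponential by a factor $e^{i(\text{real quadratic form in }x)}(1+O(\epsilon))$. All coefficients are polynomials in $x$, so packets go to packets.

If we truncate the series and insert cutoffs near the base points, packets and kernels become functions. Each formal operation then computes the asymptotic expansion, at fixed $x$, of the corresponding operation on functions. Those operations are independent of the chart, because $dq$ is the Riemannian volume.

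(2) An operator on $\mathscr S$ determines its integral kernel. Evaluate that kernel at $x_0=x_1=0$.

(3) The formal integral is a kernel along $\gamma$ by Lemma 1. The integral kernel of the composite is the termwise Gaussian integral over the intermediate variables $x$. To see this, insert $e^{-r|x|^2}$, which tends to the identity on $\mathscr S$, apply Fubini's theorem, and let $r\downarrow0$. The regularized kernels are polynomially bounded, uniformly for small $r$, so dominated convergence applies.

The formal integral is the same integral, centred at the critical point $q_*(q_0,q_1)$ instead of $q_*(\bar q_0,\bar q_1)$. The two differ by a translation of $x$, and Gaussian integrals are translation invariant. ∎

## 5. The diagram sum propagates packets

Let $\operatorname{Op}$ denote Weyl quantization, with $p\mapsto\hat p=-i\hbar\partial_q$ and $y\mapsto\hat y=-i\partial_x$. It sends a product of linear functions to the symmetrized product of the corresponding operators.

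We use the following classical facts about a quadratic Hamiltonian $Q$ that is positive definite in $y$ and smooth in time and parameters. They come from the metaplectic representation; see [10, Ch. 4] and [9, Ch. 3].

> **(M)** The equation $i\partial_t\psi=\operatorname{Op}(Q)\psi$ is uniquely solvable in $\mathscr S$. Its solution operators are unitary automorphisms of $\mathscr S$, and depend smoothly on time and parameters. Over a short positive time interval, the solution operator has integral kernel $Ce^{-i\pi d/4}e^{iS_2}$ with $C>0$.

**Proposition 4.** *In a chart, let $\hat H=\operatorname{Op}(H)+\hbar^2W$, and let $\gamma$ be a classical path. Every packet at $(\gamma(t_0),\rho(t_0))$ extends uniquely to a smooth family of packets at $(\gamma(t),\rho(t))$ satisfying $\dot s=L(\gamma,\dot\gamma)$ and*
$$i\hbar\,\partial_t\Psi=\hat H\Psi.$$
*If $\gamma$ is nonfocal, the evolution $E_\gamma:\Psi(t_0)\mapsto\Psi(t_1)$ is the action of $U_\gamma$.*

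*Proof.* **Step 1: the Dyson series.** On $\psi$, the operators $q$ and $\hat p$ act as $\gamma+\epsilon x$ and $\rho+\epsilon\hat y$, while $i\hbar\partial_t$ acts as
$$H(\gamma,\rho)+\epsilon(\dot\gamma\cdot\hat y-\dot\rho\cdot x)+i\epsilon^2\partial_t.$$
By (5), the equation becomes $i\partial_t\psi=\operatorname{Op}(Q+V(x,u))\psi$. Let $M(t)$ be the solution operator in (M) from $t_0$ to $t$. Put $M=M(t_1)$ and $\hat V(t)=M(t)^{-1}\operatorname{Op}(V)M(t)$. Since $V=O(\epsilon)$, variation of constants gives a unique solution, order by order:
$$\psi(t_1)=MY\psi(t_0),\qquad Y=\sum_{m\ge0}(-i)^m\int_{t_1>\tau_1>\dots>\tau_m>t_0}\hat V(\tau_1)\cdots\hat V(\tau_m)\,d\tau.$$
From now on $\gamma$ is nonfocal.

**Step 2: the prefactor.** Cut $[t_0,t_1]$ into $n$ short intervals and compose the kernels in (M). By Lemma 1, the result is a constant times $e^{iS_2}$, and the Gaussian integral has dimension $(n-1)d$ and index $\eta$. The phase of the constant is therefore $e^{-i\pi nd/4}e^{i\pi(n-1)d/4}(-i)^\eta$. Unitarity and Plancherel's theorem fix its modulus. So $M$ has integral kernel
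$$(2\pi i)^{-d/2}(-i)^\eta\,|\det S_{01}|^{1/2}e^{iS_2}.\tag{7}$$

**Step 3: Wick's theorem.** Put $\hat x(t)=M(t)^{-1}xM(t)$ and $\hat u(t)=M(t)^{-1}\operatorname{Op}(u)M(t)$. Because $Q$ is quadratic, these obey the classical equations. That is, $\hat x(t)$ is a Jacobi field with components linear in $x$ and $\hat y$, and $\hat u=d\hat x/dt$. Also, $\hat V(t)$ is $V(\hat x(t),\hat u(t))$ with each monomial symmetrized.

If $P$ is a differential operator with polynomial coefficients, the integral kernel of $MP$ is (7) times a polynomial in $x_0,x_1$. Let $\omega(P)$ be the constant term of this polynomial. Since $M\hat x(t_1)=xM$ and $\hat x(t_0)=x$,
$$\omega(1)=1,\qquad\omega(\hat x(t_1)P)=0=\omega(P\hat x(t_0)).\tag{8}$$

A Jacobi field is a linear function of its end values. So each component $z$ of $\hat x(t)$ or $\hat u(t)$ splits as $z^++z^-$, with $z^+$ linear in $\hat x(t_1)$ and $z^-$ linear in $\hat x(t_0)$. In $\omega(z_1\cdots z_k)$, use (8) to drop $z_1^+$, and commute $z_1^-$ to the right. The commutators are the scalars $[z_1^-,z_j]=\omega(z_1z_j)$. By induction,
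$$\omega(z_1\cdots z_k)=\sum_{\text{pairings}}\ \prod_{\text{pairs }j<l}\omega(z_jz_l).$$

Now consider $\omega$ of the product of $\hat x(\sigma)$ and $\hat x(\tau)$, with the later time on the left. As a function of $\sigma$, it is continuous, solves the Jacobi equation for $\sigma\neq\tau$, and vanishes at both ends by (8). At $\sigma=\tau$ its derivative jumps by $[\hat u,\hat x]=-ia_0^{-1}$. Hence it equals $iG(\sigma,\tau)$.

At distinct times, replacing $\hat x$ by $\hat u$ differentiates $G$. Within a symmetrized monomial, each pair occurs in its two orders equally often, independently of the other pairs. So it receives the mean of the two one-sided limits. These are exactly the regular parts, and Lemma 2 gives
$$\omega(Y)=Z.$$

**Step 4: moving the endpoints.** Let the endpoints $\bar q=(\bar q_0,\bar q_1)$ of $\gamma$ vary, and write $(q_0,q_1)=\bar q+\epsilon x$ with $x=(x_0,x_1)$. By Steps 1–3 and (6), $E_\gamma$ is integration against
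$$K=\hbar^{-d/2}e^{iS(q_0,q_1)/\hbar}F(\bar q;x).$$
Here $F$ is a series in $\epsilon$ whose coefficients are polynomial in $x$ and smooth in $\bar q$. Moreover $F(\bar q;0)=f(\bar q)$, where $U_\gamma=\hbar^{-d/2}e^{iS/\hbar}f$. It remains to show that $F(\bar q;x)$ is the Taylor expansion of $f(\bar q+\epsilon x)$.

Let $D$ be the derivative in a component of $\bar q$, with time and the unscaled variables $q,q_0,q_1$ held fixed. The operator $i\hbar\partial_t-\hat H$ does not involve $\bar q$, so $\hbar D$ takes families of solutions to solutions. By uniqueness, $DE_\gamma\Psi=E_\gamma D\Psi$. Differentiating under the integral gives $\int(DK)\Psi\,dq_0=0$ for all $\Psi$. Hence $DF=0$, which says that $\partial_xF=\epsilon\,\partial_{\bar q}F$. Therefore
$$F(\bar q;x)=\sum_\alpha\frac{(\epsilon x)^\alpha}{\alpha!}\,\partial^\alpha f(\bar q).\qquad∎$$

## 6. Proof of the theorem

**(a)** Each coefficient of (4) is a finite sum of integrals of smooth functions over compact simplices, and these functions depend smoothly on the endpoints. This proves (a) in a chart. Lemma 3(3) extends it to all $\gamma$.

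**(b)** We first check that $\hat H$ is independent of the chart. Commuting the factors in the Weyl ordering gives
$$\operatorname{Op}(H)=\tfrac12(\hat p_j-b_j)a^{jk}(\hat p_k-b_k)-c-\tfrac{\hbar^2}8\,\partial_j\partial_ka^{jk}.$$
Since $\det a=1$, the first term is the intrinsic magnetic Laplacian. For the same reason, the Christoffel symbols satisfy $\Gamma^k_{kj}=0$ and $a^{jk}\Gamma^l_{jk}=-\partial_ka^{kl}$. Using $\partial_la^{jk}=-\Gamma^j_{lm}a^{mk}-\Gamma^k_{lm}a^{jm}$, we find that the scalar curvature is
$$R=a^{jk}\bigl(\partial_l\Gamma^l_{jk}-\Gamma^l_{jm}\Gamma^m_{kl}\bigr)=-\partial_j\partial_ka^{jk}+a^{jk}\Gamma^l_{jm}\Gamma^m_{kl}.$$
To evaluate the last term at a point, make $a_{jk}=\delta_{jk}$ there by a linear change of coordinates. Then
$$2\Gamma^l_{jm}=\partial_ja_{lm}+(\partial_ma_{jl}-\partial_la_{jm})$$
is the decomposition into parts symmetric and antisymmetric in $l,m$. So the last term is $\frac14\bigl(A-(2A-2B)\bigr)=-\frac14A+\frac12B$, which equals $8W$ by (3). Thus
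$$\hat H=\tfrac12(\hat p_j-b_j)a^{jk}(\hat p_k-b_k)-c+\tfrac{\hbar^2}8R$$
is a globally defined operator on $N$.

By Lemma 3(1), the unique local solutions in Proposition 4 now patch together along any classical path. They define an intrinsic evolution $E_\gamma$, which is the composite of the evolutions along the pieces of any subdivision. By Proposition 4 and Lemma 3(3), the series $U_\gamma$ built from any cuts and charts acts as $E_\gamma$. Lemma 3(2), applied to $\gamma$ and to each nearby classical path, shows that this determines $U_\gamma$.

**(c)** The critical point is nondegenerate by Lemma 1. By Lemma 3(3), the right side acts as $E_{\gamma_1}E_{\gamma_0}=E_\gamma$. So does the left side. Apply Lemma 3(2) as before. ∎

## 7. The values in (3) are forced

This section is not needed for the proof.

**No other values work.** Pull back the Euclidean metric on $\mathbb R^2$ by the area-preserving maps
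$$(\xi,\zeta)\mapsto(\xi+\tfrac12\zeta^2,\ \zeta),\qquad(\xi,\zeta)\mapsto(e^{\xi},\ \zeta e^{-\xi}).$$
At the origin, $(A,B)=(2,1)$ for the first map and $(10,9)$ for the second. Take $b=c=0$ and the constant path at the origin, of duration $T$. In Cartesian coordinates $Z=1$. With the values (3), the theorem gives $Z=1$ in both new charts as well.

Lemma 2 holds for arbitrary $\lambda$ and $\kappa$, so in general
$$Z=1-\frac{i\hbar T}8\Bigl[(\lambda+\tfrac14)A+(\kappa-\tfrac12)B\Bigr]+O(\hbar^2).$$
The vectors $(2,1)$ and $(10,9)$ are linearly independent. Hence coordinate independence forces (3). For example, the naive choice $\lambda=\kappa=0$ gives $Z=1+i\hbar T/4+O(\hbar^2)$ in the second chart. Finiteness, and the composition law within one chart, hold for all $\lambda$ and $\kappa$, since Sections 3–5 never use their values.

**The values are implicit in [1].** The argument of [1, §3.2] applies the Leibniz rule and the defining identity of $G$ to products $\varphi$ of edges. For the leading singularities, that identity and its derivative read
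$$\int_{-1}^1\operatorname{sgn}(t)\,\varphi'(t)\,dt=\varphi(1)+\varphi(-1)-2\varphi(0),\qquad\int\delta(t)\,\varphi'(t)\,dt=\varphi'(0).$$
The right sides are evaluated factor by factor, with $\operatorname{sgn}0=0$. Formally, $\varphi=(\operatorname{sgn}t)^2$ in the first identity gives $4\kappa=2$. In the second, $\varphi=|t|\operatorname{sgn}t$ gives $\kappa+2\lambda=0$.

**They are the values of dimensional regularization.** For the free Green's function on $[0,1]$, our rules give
$$\iint G_\sigma G_\tau G_{\sigma\tau}=\tfrac16-\tfrac\kappa4=\tfrac1{24},\qquad\iint G\,G_{\sigma\tau}^2-\tfrac16\delta(0)=-\tfrac14-\tfrac\lambda2=-\tfrac18.$$
These agree with [4], and with [5] up to its sign convention for $G$.

## References

1. T. Johnson-Freyd, *The formal path integral and quantum mechanics*, J. Math. Phys. 51 (2010); arXiv:1004.4305.
2. T. Johnson-Freyd, *Feynman-diagrammatic description of the asymptotics of the time evolution operator in quantum mechanics*, arXiv:1003.1156.
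3. T. Johnson-Freyd, *On the coordinate (in)dependence of the formal path integral*, arXiv:1003.5730.
4. H. Kleinert and A. Chervyakov, *Integrals over products of distributions from manifest coordinate invariance of perturbation expansions of path integrals in curved space*, arXiv:quant-ph/0208067.
5. F. Bastianelli, O. Corradini and P. van Nieuwenhuizen, *Dimensional regularization of nonlinear sigma models on a finite time interval*, arXiv:hep-th/0008045.
6. J. de Boer, B. Peeters, K. Skenderis and P. van Nieuwenhuizen, *Loop calculations in quantum-mechanical non-linear sigma models*, Nucl. Phys. B 446 (1995) 211; see also arXiv:hep-th/9511141.
7. T. D. Lee and C. N. Yang, Phys. Rev. 128 (1962) 885, Appendix C.
8. K. Hepp, Comm. Math. Phys. 35 (1974) 265; G. A. Hagedorn, Comm. Math. Phys. 71 (1980) 77.
9. M. Combescure and D. Robert, *Coherent States and Applications in Mathematical Physics*, Springer, 2012.
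10. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
11. J. Milnor, *Morse Theory*, Princeton University Press, 1963.
12. B. V. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994) 213.
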